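\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{D_{\mathsf{KL}}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\eps}{\epsilon}

\title{Elementary Proofs of Discreteness and of Capacity Upper Bounds\\ for the Discrete-Time Poisson Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short, self-contained proofs are given for the two main results of Cheraghchi and Ribeiro (2018) on the discrete-time Poisson channel. The first result is a capacity upper bound under an average-power constraint. Its strict improvement on the bound of Martinez, originally verified with computer algebra, is proved here by hand. The second result, which settled a conjecture of Shamai, is that a capacity-achieving input has finitely many support points in every bounded interval, and infinitely many in total when there is no peak-power constraint. The proof given here uses neither Lagrange multipliers nor the identity theorem for analytic functions. It consists of comparing the optimal input with two explicit competitors and applying Rolle's theorem, and it covers every dark current and every combination of the two constraints.
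\end{abstract}

\section{Introduction}

On input $x\geq 0$, the discrete-time Poisson (DTP) channel returns a Poisson count with mean $x+\lambda$. The parameter $\lambda\geq 0$ is the dark current. The channel models optical links in which the receiver counts photons \cite{Sha90}. The input $X$ is restricted by an average-power constraint $\E[X]\leq\mu$, a peak-power constraint $X\leq A$, or both.

No formula for the capacity is known under an average-power constraint. Two natural problems are therefore to bound the capacity and to describe the inputs that attain it. Cheraghchi and Ribeiro \cite{CR18} proved one main theorem on each problem. The purpose of this paper is to prove both, at full strength, by simpler means.

\subsection{Previous work}

For $\lambda=0$ and an average-power constraint only, Martinez \cite{Mar07} gave a closed-form capacity upper bound. It was made rigorous and improved in \cite{CR18} using the digamma distribution of Cheraghchi \cite{Che19}, and later adapted to positive dark current \cite{CR21}. The derivation in \cite{CR18} quotes identities for confluent hypergeometric functions and an estimate from \cite{Che19}. The comparison with the bound of Martinez splits into several ranges of $\mu$, some of which are checked by computer.

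Shamai \cite{Sha90} proved that the optimal input has finite support when $A<\infty$, and conjectured that it is still discrete when $A=\infty$. Cao, Hranilovic, and Chen \cite{CHC14} showed that the support is unbounded in the latter case, and the conjecture was proved in \cite{CR18}. That proof follows the method of Smith \cite{Smi71}. It obtains the Karush--Kuhn--Tucker (KKT) conditions from Lagrange duality and weak derivatives, and then applies the identity theorem. A separate argument excludes accumulation at the origin, and unboundedness is derived from a Poisson tail bound.

The closest later proofs concern the peak-constrained channel, and they also start from the KKT conditions. Dytso, Barletta, and Shamai \cite{DBS21} count mass points using Karlin's oscillation theorem. Barletta, Dytso, and Shamai \cite{BDS24} apply Rolle's theorem twice and then count the complex zeros of an entire function. Fan, Zou, Gao, Chen, and Wang \cite[Section 2.1]{FZGCW26} give a brief finiteness argument based on analyticity and on the singularity of $z\log z$, and go on to find the asymptotic number of mass points.

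\subsection{Our contributions and techniques}

Both proofs rest on one rule: differentiating a Poisson expectation with respect to its mean replaces the function inside by its forward difference.

For the upper bound (Theorem~\ref{thm:bound}), one application of this rule replaces the hypergeometric identities. The comparison with the bound of Martinez (Theorem~\ref{thm:martinez}) is reduced to a single polynomial inequality that can be checked at sight.

For the structural result (Theorem~\ref{thm:shape}), we dispense with both halves of Smith's method. Let $d(z)$ be the divergence from the Poisson distribution with mean $z$ to the optimal output distribution. In place of the KKT conditions, we reweight the optimal input by the residual of the least-squares line for $d$. This would improve the input unless $d$ agrees with that line on the support. In place of analytic continuation, we observe that the $k$th derivative of $d$ is the sum of a term of factorial size in $k$ and a term of at most exponential size. For large $k$ it cannot vanish on a given bounded interval, so $d$ meets a line there at most $k$ times. The origin needs no special treatment. As a by-product, the number of mass points in $[0,R]$ is $O(R)$ even when $A=\infty$.

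We have not found these two steps, or the proof of Theorem~\ref{thm:martinez}, in the literature. The other ingredients are known, and are credited where they appear. In particular, the use of Rolle's theorem on derivatives of $d$ comes from \cite{BDS24}. No result of the papers above is assumed.

Section~\ref{sec:notation} fixes notation and proves the differentiation rule. Section~\ref{sec:bounds} derives the upper bounds, and Section~\ref{sec:comparison} compares them with that of Martinez. Section~\ref{sec:shape}, which depends only on Section~\ref{sec:notation}, proves the structural result. Appendix~\ref{sec:existence} shows that optimal inputs exist; this fact is not used in the other proofs.

\section{Notation and preliminaries}\label{sec:notation}

Logarithms are natural, and $0\log 0=0$. We write $P_z(y)=e^{-z}z^y/y!$ for the Poisson distribution with mean $z\geq0$, and $N_z$ for a random variable with this distribution.

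Let $\mu,A\in(0,\infty]$ be not both infinite. An input $X$ is \emph{admissible} if $0\leq X\leq A$ and $\E[X]\leq\mu$. Admissible inputs have finite mean, and mixtures of admissible inputs are admissible. Given $X$, we write $Z=X+\lambda$ for the intensity, $Q(y)=\E[P_Z(y)]$ for the output distribution, and
\[
I(X)=\E[\KL(P_Z\|Q)]
\]
for the mutual information. An admissible input that maximizes $I$ is \emph{capacity-achieving}. For every distribution $W$ with full support on $\mathbb{N}=\{0,1,\dots\}$,
\begin{equation}\label{eq:golden}
\E[\KL(P_Z\|W)]=I(X)+\KL(Q\|W)\geq I(X).
\end{equation}
The choice $W(y)=2^{-y-1}$ gives $I(X)\leq(\E[Z]+1)\log 2<\infty$.

Call $\phi\colon\mathbb{N}\to\mathbb{R}$ \emph{tame} if $|\phi(y)|\leq c\,2^y$ for some constant $c$ and all $y$. Let $\Delta\phi(y)=\phi(y+1)-\phi(y)$.

\begin{lem}\label{lem:diff}
If $|\phi(y)|\leq c\,2^y$ for all $y$, then $u(z)=\E[\phi(N_z)]$ is smooth on $[0,\infty)$, and
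\[
u'(z)=\E[\Delta\phi(N_z)],\qquad |u^{(k)}(z)|\leq c\,3^ke^z\quad(k\geq 0).
\]
\end{lem}
\begin{proof}
Differentiating $u(z)=e^{-z}\sum_y\phi(y)z^y/y!$ term by term gives the formula for $u'$. Since $|\Delta\phi(y)|\leq 3c\,2^y$ and $\E[2^{N_z}]=e^z$, the bound follows by induction.
\end{proof}

Finally, if $\ell(y)=\log(y!\,W(y))$ is tame, then averaging $\log(P_z(y)/W(y))=y\log z-z-\ell(y)$ gives the standard formula (cf.\ \cite{CR18,BDS24})
\begin{equation}\label{eq:KL}
\KL(P_z\|W)=z\log z-z-\E[\ell(N_z)],\qquad z\geq 0.
\end{equation}

\section{The capacity upper bounds}\label{sec:bounds}

In this section and the next, $\lambda=0$ and $A=\infty$, and $C(\mu)$ denotes the capacity, with $C(0)=0$.

\subsection{The digamma distribution}

Let $\psi=\Gamma'/\Gamma$ be the digamma function, so that $\psi(1)=-\gamma$ and $\psi(y+1)=\psi(y)+1/y$. Put $g(0)=0$ and $g(y)=y\psi(y)$ for $y\geq1$. For $q\in(0,1)$, the digamma distribution of \cite{Che19} is
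\[
W_q(y)=\frac{a_yq^y}{S(q)},\qquad\text{where}\quad a_y=\frac{e^{g(y)-y}}{y!},\quad S(q)=\sum_{y\geq0}a_yq^y.
\]
In the notation of \cite{CR18}, $S(q)=1/y_0$. The following estimate, which also shows that $S(q)$ is finite, is due to Cheraghchi \cite[Corollary 16]{Che19}. Its proof uses the midpoint bound for $\int_b^a dt/t$, namely
\begin{equation}\label{eq:log}
\log\frac ab>\frac{2(a-b)}{a+b},\qquad a>b>0.
\end{equation}

\begin{lem}\label{lem:norm}
For all $q\in(0,1)$ we have $S(q)\leq 1+\frac{1}{\sqrt{2e}}\left(\frac{1}{\sqrt{1-q}}-1\right)$.
\end{lem}
\begin{proof}
Let $b_y=\binom{2y}{y}4^{-y}$, so that $\sum_yb_yq^y=(1-q)^{-1/2}$ and $a_0=b_0=1$. It suffices to show that $a_y/b_y$ increases to $1/\sqrt{2e}$ for $y\geq1$. For such $y$,
\[
\frac{a_{y+1}/b_{y+1}}{a_y/b_y}=\frac{e^{\psi(y+1)}}{y+1/2}>1,
\]
because $\psi(y+1)-\log(y+1/2)$ is decreasing by \eqref{eq:log} and tends to $0$. Stirling's formula and $\psi(y)=\log y-\frac1{2y}+O(y^{-2})$ give $a_y\sim(2\pi ey)^{-1/2}$ and $b_y\sim(\pi y)^{-1/2}$, which identifies the limit.
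\end{proof}

The next lemma is a form of the known identity $\E[\psi(N_x+1)]=\log x+E_1(x)$, where $E_1$ is the exponential integral. See \cite{CR18}, and \cite[Lemma D.4]{GW26} for a related short derivation.

\begin{lem}\label{lem:digamma}
For all $x\geq0$ we have $\E[g(N_x)]\geq x\log x$.
\end{lem}
\begin{proof}
Let $T$ be exponential with mean $1$. Then
\[
\E[\psi(N_x+1)]=\E[\log\max(T,x)].
\]
Indeed, both sides are continuous on $[0,\infty)$ and equal $\Gamma'(1)$ at $x=0$. For $x>0$ their derivatives are $\E[1/(N_x+1)]$, by Lemma~\ref{lem:diff}, and $\Pr[T<x]/x$, and both of these equal $(1-e^{-x})/x$. Since $yP_x(y)=xP_x(y-1)$, we obtain $\E[g(N_x)]=x\,\E[\psi(N_x+1)]\geq x\log x$.
\end{proof}

\subsection{The general and closed-form bounds}

Define
\[
f(\mu,q)=-\mu\log q+\log\left(1+\frac{1}{\sqrt{2e}}\left(\frac{1}{\sqrt{1-q}}-1\right)\right).
\]

\begin{thm}[\cite{CR18}]\label{thm:bound}
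For all $\mu\geq0$,
\[
C(\mu)\leq\inf_{q\in(0,1)}\bigl(\log S(q)-\mu\log q\bigr)\leq\inf_{q\in(0,1)}f(\mu,q).
\]
In particular, for $\mu>0$ we have the closed-form bound $C(\mu)\leq f(\mu,q(\mu))$, where
\begin{equation}\label{eq:qchoice}
\frac{q(\mu)}{1-q(\mu)}=\frac{\mu(e^{1+\gamma}+2\mu)}{1+\mu}.
\end{equation}
\end{thm}
\begin{proof}
The function $\log(y!\,W_q(y))=g(y)-y+y\log q-\log S(q)$ is tame. By \eqref{eq:KL} and Lemma~\ref{lem:digamma},
\[
\KL(P_x\|W_q)=\log S(q)-x\log q+x\log x-\E[g(N_x)]\leq\log S(q)-x\log q.
\]
Averaging over an input with $\E[X]\leq\mu$ and using \eqref{eq:golden} gives the first inequality. The second is Lemma~\ref{lem:norm}.
\end{proof}

\section{Comparison with the bound of Martinez}\label{sec:comparison}

The upper bound of \cite{Mar07} is
\[
m(\mu)=\left(\mu+\tfrac12\right)\log\left(\mu+\tfrac12\right)-\mu\log\mu-\tfrac12+\log\left(1+\frac{\sqrt{2e}-1}{\sqrt{1+2\mu}}\right).
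\]

\begin{thm}[\cite{CR18}]\label{thm:martinez}
For all $\mu>0$ we have $f(\mu,q(\mu))<f\bigl(\mu,\frac{2\mu}{1+2\mu}\bigr)=m(\mu)$.
\end{thm}
\begin{proof}
Put $\kappa=\sqrt{2e}-1>1.3$ and $\beta=e^{1+\gamma}-2\in(0,3)$. In the variable $t=q/(1-q)$, the function $f(\mu,\cdot)$ becomes
\[
F(t)=\mu\log(1+1/t)+\log(\sqrt{1+t}+\kappa)-\log\sqrt{2e}.
\]
The two values of $q$ correspond to $t_0=2\mu$ and $t_1=2\mu+\beta\mu/(1+\mu)>t_0$. Substitution gives $F(t_0)=m(\mu)$. Write $s_i=\sqrt{1+t_i}$. By \eqref{eq:log} and $\log v\leq v-1$,
\[
F(t_0)-F(t_1)=\mu\log\frac{t_1(1+t_0)}{t_0(1+t_1)}-\log\frac{s_1+\kappa}{s_0+\kappa}
\geq\frac{t_1-t_0}{1+t_1/t_0+2t_1}-\frac{t_1-t_0}{2s_0(s_0+\kappa)}.
\]
The two denominators are $2s_0^2+\frac{\beta}{2}\cdot\frac{1+4\mu}{1+\mu}$ and $2s_0^2+2\kappa s_0$. Now
\[
3(1+\mu)^2(1+2\mu)-(1+4\mu)^2=2+4\mu-\mu^2+6\mu^3>0,
\]
so $\frac{1+4\mu}{1+\mu}<\sqrt3\,s_0$. Since $\beta\sqrt3/2<2.6<2\kappa$, the first denominator is the smaller one, and $F(t_0)>F(t_1)$.
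\end{proof}

\section{The shape of capacity-achieving distributions}\label{sec:shape}

We return to general $\lambda$, $\mu$, and $A$. Fix a capacity-achieving input $X$, with intensity $Z$ and output distribution $Q$, and put
\[
d(z)=\KL(P_z\|Q),\qquad \ell(y)=\log(y!\,Q(y))=\log\E[e^{-Z}Z^y].
\]
The capacity is positive, so $X$ is not constant. Hence $p=\E[e^{-Z}\mathbf{1}_{Z\geq r}]$ is positive for some $r>0$, and $pr^y\leq y!\,Q(y)\leq y!$. Thus $Q$ has full support and $\ell$ is tame, say $|\ell(y)|\leq c\,2^y$ with $c\geq1$. By \eqref{eq:KL} and Lemma~\ref{lem:diff},
\begin{equation}\label{eq:d}
d(z)=z\log z-z-u(z),\qquad\text{where}\quad u(z)=\E[\ell(N_z)],\quad |u^{(k)}(z)|\leq c\,3^ke^z.
\end{equation}

Beyond this, optimality is used only through the saddle-point inequality of Kemperman \cite{Kem74}, whose usual proof we include (see also \cite[Chapter 5]{PW}).

\begin{lem}\label{lem:saddle}
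If $X'$ is admissible and $Z'=X'+\lambda$, then $\E[d(Z')]\leq\E[d(Z)]=I(X)$.
\end{lem}
\begin{proof}
Let $X_\eps$ be the mixture of $X$ and $X'$ with weights $1-\eps$ and $\eps$, and let $Q_\eps$ be its output distribution. Then
\[
I(X)\geq I(X_\eps)=(1-\eps)\,\E[\KL(P_Z\|Q_\eps)]+\eps\,\E[\KL(P_{Z'}\|Q_\eps)].
\]
The first expectation is at least $I(X)$ by \eqref{eq:golden}, so the second is at most $I(X)$. As $\eps\to0$ we have $Q_\eps\to Q$ pointwise. The claim follows from Fatou's lemma, since $\KL(P\|W)$ is the sum over $y$ of the nonnegative terms $P(y)\log\frac{P(y)}{W(y)}-P(y)+W(y)$.
\end{proof}

\begin{thm}[\cite{CR18}]\label{thm:shape}
Let $X$ be capacity-achieving for the DTP channel with dark current $\lambda\geq0$, under an average-power constraint $\mu>0$, a peak-power constraint $A>0$, or both. Then $\supp(X)$ has finitely many points in every bounded interval. It is finite if $A<\infty$ and countably infinite if $A=\infty$.
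\end{thm}
\begin{proof}
Fix $R>0$. We first show that $d(Z)$ is an affine function of $Z$ on the event $\{Z\leq R\}$. Let $L$ be an affine function minimizing $\E[(d(Z)-L(Z))^2\mathbf{1}_{Z\leq R}]$, and let
\[
h(z)=(d(z)-L(z))\mathbf{1}_{z\leq R}
\]
be the residual. It is bounded, because $d$ is continuous, and the normal equations say that $\E[h(Z)]=\E[Zh(Z)]=0$. For small $\eps>0$, multiplying the distribution of $Z$ by $1+\eps h$ therefore gives a probability distribution with the same mean and the same support. This is the intensity of an admissible input, so Lemma~\ref{lem:saddle} yields
\[
0\geq\E[h(Z)d(Z)]=\E[h(Z)(d(Z)-L(Z))]=\E[h(Z)^2].
\]
Hence $d(Z)=L(Z)$ almost surely on $\{Z\leq R\}$.

Next we count the zeros of $d-L$. For $k\geq2$, the $k$th derivative of $z\log z$ is $(-1)^k(k-2)!/z^{k-1}$. By \eqref{eq:d}, for all $z\in(0,R]$,
\begin{equation}\label{eq:factorial}
|(d-L)^{(k)}(z)|\geq\frac{(k-2)!}{R^{k-1}}-c\,3^ke^R.
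\end{equation}
The right-hand side is positive for large $k$. For such a $k$, Rolle's theorem shows that $d-L$ has at most $k$ zeros in $[0,R]$. So $\supp(Z)$ has at most $k$ points in $[0,R)$. Since $R$ was arbitrary, this proves the first assertion, and with it the case $A<\infty$.

It remains to show that the support is unbounded when $A=\infty$. Suppose that $Z\leq R$ almost surely. Then $\ell(y)\leq y\log R$, so $d(z)\geq z\log\frac{z}{eR}$ by \eqref{eq:d}. For $t>\max(\mu,eR)$, let $X'$ equal $t$ with probability $\mu/t$ and $0$ otherwise. This input is admissible and $d\geq0$, so Lemma~\ref{lem:saddle} gives
\[
I(X)\geq\frac{\mu}{t}\,d(t+\lambda)\geq\mu\log\frac{t}{eR}.
\]
Letting $t\to\infty$ contradicts $I(X)<\infty$.
\end{proof}

The bounds $pr^y\leq y!\,Q(y)\leq R^y$ and the resulting lower bound on $d$ also appear, for the peak-constrained channel, in \cite[Section 2.1]{FZGCW26}.

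\begin{remark}
The proof gives $|\supp(X)\cap[0,R]|\leq 23R+O(1)$, where the constant term depends on $X$ and $\lambda$ but not on $R$. Indeed, let $j=\lceil 23R+\log(9c)\rceil$. Since $j\geq 3e^2R$ and $j!\geq(j/e)^j$, we have $j!/(3R)^j\geq e^j>9cRe^R$. This says that the right-hand side of \eqref{eq:factorial} is positive for $k=j+2$. Now replace $R$ by $R+\lambda+1$.
\end{remark}

\appendix

\section{Existence of capacity-achieving distributions}\label{sec:existence}

We give the standard compactness argument (cf.\ \cite[Appendix A]{CR18}), which shows that Theorem~\ref{thm:shape} is not vacuous.

Take admissible inputs $X_n$ such that $I(X_n)$ tends to the capacity. Their intensities $Z_n$ have mean at most $M=\min(\mu,A)+\lambda$, so the sequence is tight. After passing to a subsequence, $X_n$ converges in distribution to some $X$, which is admissible by Fatou's lemma. The output distributions $Q_n$ converge pointwise to $Q$, since each $P_z(y)$ is bounded and continuous in $z$.

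Write $I(X_n)=H(Q_n)-\E[H(P_{Z_n})]$, where $H$ denotes entropy. The function $H(P_z)=z-z\log z+\E[\log N_z!]$ is nonnegative, and it is continuous by Lemma~\ref{lem:diff}. Therefore $\liminf\E[H(P_{Z_n})]\geq\E[H(P_Z)]$. Next, the inequality $-v\log v\leq vt+e^{-t}$ with $t=\sqrt y$ gives
\[
-\sum_{y>K}Q_n(y)\log Q_n(y)\leq\frac{M}{\sqrt K}+\sum_{y>K}e^{-\sqrt y}
\]
for all $n$ and all $K\geq1$, so $H(Q_n)\to H(Q)$. It follows that $I(X)\geq\lim I(X_n)$, and $X$ is capacity-achieving.

\end{document}
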